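\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introdef}[introthm]{Definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[$\Cstar$-encoding systems and nuclearity]{An elementary approach to $\Cstar$-encoding systems and nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Courtney showed that the limit of a sequence of finite-dimensional $\Cstar$-algebras with completely positive contractive connecting maps is completely order isomorphic to a $\Cstar$-algebra exactly when some subsystem is $\Cstar$-encoding, and that this algebra is then nuclear. We give a short, self-contained proof based on the Schwarz inequality, the Hahn--Banach theorem and linear algebra. It uses neither Connes' theorem nor the Choi--Effros lifting theorem. The completely positive approximations of the limit are built directly from adjoints of the connecting maps. As a by-product, we prove without von Neumann algebra theory that the completely positive approximation property passes to quotients of separable $\Cstar$-algebras.
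\end{abstract}

\maketitle

\section*{Introduction}

Inductive limits of finite-dimensional $\Cstar$-algebras along $^*$-homomorphisms account for only a small part of the class of nuclear $\Cstar$-algebras. One reaches further by allowing completely positive contractive (c.p.c.)\ connecting maps. The NF systems of Blackadar and Kirchberg \cite{BK} produce the separable nuclear quasidiagonal algebras in this way, and the $\mathrm{CPC}^*$-systems of Courtney and Winter \cite{CW} produce all separable nuclear ones.

A \emph{c.p.c.\ system} $(A_n,\rho_{n+1,n})_n$ is a sequence of $\Cstar$-algebras with c.p.c.\ maps $\rho_{n+1,n}\colon A_n\to A_{n+1}$, whose composites we write as $\rho_{m,n}\colon A_n\to A_m$. Its \emph{limit} is
\[
\textstyle X\coloneqq\overline{\bigcup_n\rho_n(A_n)}\ \subset\ A_\infty\coloneqq\prod_m A_m/\bigoplus_m A_m,
\]
where $\rho_n(z)\coloneqq[(\rho_{m,n}(z))_{m\geq n}]$. A \emph{subsystem} is obtained by keeping an infinite set of indices. The limit is a closed self-adjoint subspace, but seldom a subalgebra. In \cite{Cou}, Courtney identified the condition under which it nevertheless has the structure of a $\Cstar$-algebra.

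\begin{introdef}[{\cite[Definition A]{Cou}}]\label{def:enc}
A c.p.c.\ system is \emph{$\Cstar$-encoding} if, whenever $z\in A_k$ and $x_n=\rho_{n,k}(z)$, we have
\[
\sup_{m>\max(n,j)}\|\rho_{m,n}(x_n^*x_n)-\rho_{m,j}(x_j^*x_j)\|\longrightarrow0\qquad\text{as } n,j\to\infty.
\]
\end{introdef}

Our purpose is to give an elementary proof of her main theorem \cite[Theorem B]{Cou}. We add a fourth condition, through which the proof passes.

\begin{introthm}\label{thm:B}
For a c.p.c.\ system $(F_n,\rho_{n+1,n})_n$ of finite-dimensional $\Cstar$-algebras with limit $X$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $X$ is completely order isomorphic to a $\Cstar$-algebra.
\item $X$ is completely order isomorphic to a nuclear $\Cstar$-algebra.
\item Some subsystem is $\Cstar$-encoding.
\item For all $k$ and $z\in F_k$, the sequence $\big(\rho_n(\rho_{n,k}(z)^*\rho_{n,k}(z))\big)_{n\geq k}$ converges in norm.
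\end{enumerate}
\end{introthm}

The proof in \cite{Cou} constructs a product on $X$ and verifies associativity and the matricial $\Cstar$-identities by a series of estimates. Nuclearity is deduced from the one-way approximation theorem of Ozawa and Sato \cite[Theorem 5.1]{Sato}, which rests on Connes' theorem on injective von Neumann algebras \cite{Con}. Nuclearity in turn permits an application of the Choi--Effros lifting theorem \cite{CE76}, and the lift is used to find a $\Cstar$-encoding subsystem.

None of these steps is needed here. We obtain the $\Cstar$-algebra as a quotient of $\Cstar(X)$, so there are no axioms to verify. The implication (i)$\Rightarrow$(iv) is one sandwich of Schwarz inequalities, and (iv)$\Rightarrow$(iii) is Dini's theorem. Nuclearity is independent of all this, and comes from a direct proof of the following.

\begin{introthm}\label{thm:C}
Let $(F_n,\rho_{n+1,n})_n$ be any c.p.c.\ system of finite-dimensional $\Cstar$-algebras, with limit $X\subset F_\infty$. For every finite set $S\subset X$ and $\varepsilon>0$, there are $n$ and a c.p.c.\ map $\psi\colon F_\infty\to F_n$ with $\|\rho_n(\psi(x))-x\|<\varepsilon$ for all $x\in S$.
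\end{introthm}

The idea is that a positive functional on $F_\infty$ equips each $F_n$ with a Hilbert seminorm for which the connecting maps are contractions with c.p.c.\ adjoints. The seminorms of $\rho_{n,k}(z)$ decrease with $n$, so eventually almost nothing more is lost. From then on the adjoints almost undo the connecting maps.

We also recover the converse to Theorem \ref{thm:B}, which is \cite[Theorem C]{Cou}.

\begin{introthm}\label{thm:D}
Every system $(A\xrightarrow{\psi_n}F_n\xrightarrow{\varphi_n}A)_n$ of c.p.c.\ approximations of a separable $\Cstar$-algebra has a summable subsystem (Definition \ref{def:sum}). If it is summable, then $(F_n,\psi_{n+1}\circ\varphi_n)_n$ is $\Cstar$-encoding, and $\Psi(a)\coloneqq[(\psi_n(a))_n]$ is a complete order isomorphism from $A$ onto its limit.
\end{introthm}

Several ingredients come from earlier work. The product on $X$ is of Choi--Effros type \cite[Theorem 3.1]{CE77a}, and our use of a one-sided ideal to obtain it is adapted from Prunaru's proof of their theorem \cite{Pru}. The sandwich is an asymptotic form of the usual multiplicative domain argument. The adjoints, and the fact that they are Hilbert space contractions, go back to Accardi and Cecchini \cite{AC} and Petz \cite{Petz}. Their convergence along monotone families of subalgebras was studied by Hiai and Tsukada \cite{HT}. The passage from weak to norm approximation by convexity is standard \cite[Section 2.3]{BO}. Finally, for unital connecting maps, nuclearity of the limit as an operator system is part of the noncommutative Lazar--Lindenstrauss theorem of Courtney, Galke, van Luijk and Stottmeister \cite{CGLS}. Our contribution in Theorem \ref{thm:C} is therefore its finite-dimensional proof. We prove everything we need from these sources.

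The proof of Theorem \ref{thm:B} is complete at the end of Section \ref{sec:nuc}. Section \ref{sec:cpap} treats Theorem \ref{thm:D}, and Section \ref{sec:quot} gives the application to quotients.

\section{Preliminaries}

A map between self-adjoint subspaces of $\Cstar$-algebras is \emph{c.p.c.}\ if it is $^*$-linear, completely positive and completely contractive. A \emph{complete order isomorphism} is a c.p.c.\ bijection with c.p.c.\ inverse. No units are assumed. We take \emph{nuclear} to mean that the identity map is a point-norm limit of composites of c.p.c.\ maps through finite-dimensional $\Cstar$-algebras. As in \cite{Cou}, this is identified with the tensorial definition by \cite{CE78,Kir}; only the easy implication, from approximations to tensor norms, bears on Theorem \ref{thm:B}.

A c.p.c.\ map $\theta$ defined on a $\Cstar$-algebra satisfies the Schwarz inequality
\[
\theta(a)^*\theta(a)\leq\theta(a^*a).
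\]
We also use the polarization identity $y^*x=\frac14\sum_{l=0}^3 i^l(x+i^ly)^*(x+i^ly)$. It shows, for instance, that Definition \ref{def:enc} agrees with the two-variable version in \cite{Cou}.

Fix a c.p.c.\ system $(A_n,\rho_{n+1,n})_n$ with limit $X$. We have $\rho_m\circ\rho_{m,n}=\rho_n$, and
\begin{equation}\label{eq:norm}
\|\rho_{m,n}(z)\|\ \text{ decreases to }\ \|\rho_n(z)\|\ \text{ as } m\to\infty\qquad(z\in A_n).
\end{equation}
For $v\in A_\infty$ we write $(v_n)_n$ for a bounded lift. The \emph{standard lift} of $x=\rho_k(z)$ is $x_n=\rho_{n,k}(z)$, $n\geq k$. Put
\[
D\coloneqq\{v\in A_\infty : (\rho_n(v_n))_n\text{ converges in norm}\},\qquad E(v)\coloneqq\lim_n\rho_n(v_n).
\]

\begin{lemma}[cf.\ {\cite[Lemma 2.3]{CW}}]\label{lem:E}
$D$ is a closed self-adjoint subspace containing $X$, and $E\colon D\to X$ is a c.p.c.\ map fixing $X$ pointwise.
\end{lemma}

\begin{proof}
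The $\rho_n$ induce a c.p.c.\ map $A_\infty\to\ell^\infty(A_\infty)/c_0(A_\infty)$. The space $D$ is the preimage of the constant sequences, and $E$ is the restriction of this map to $D$. For $x=\rho_k(z)$ the standard lift has $\rho_n(x_n)=x$ for $n\geq k$, and such $x$ are dense in $X$.
\end{proof}

\section{Recognizing a $\Cstar$-algebra in the limit}

In this section the $A_n$ are arbitrary $\Cstar$-algebras. We study the condition
\begin{equation}\label{eq:star}
x^*x\in D\quad\text{for all }x\in X.\tag{$\star$}
\end{equation}
Since $D$ is closed, it suffices to check \eqref{eq:star} on $\bigcup_k\rho_k(A_k)$, where it is condition (iv) of Theorem \ref{thm:B}.

\begin{proposition}\label{prop:cstar}
The limit $X$ is completely order isomorphic to a $\Cstar$-algebra if and only if \eqref{eq:star} holds. Any complete order isomorphism $\Psi\colon B\to X$ from a $\Cstar$-algebra satisfies $\Psi(ab)=E(\Psi(a)\Psi(b))$ for $a,b\in B$.
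\end{proposition}

\begin{proof}
Let $\Psi\colon B\to X$ be given, and put $\varphi_n\coloneqq\Psi^{-1}\circ\rho_n$. For $b\in B$, let $x=\Psi(b)$ and $y=\Psi(b^*b)$. Then $x^*x\leq y$ by the Schwarz inequality. Lifting $y-x^*x$ to a positive sequence, we get lifts with $x_n^*x_n\leq y_n$, and so
\[
\varphi_n(x_n)^*\varphi_n(x_n)\ \leq\ \varphi_n(x_n^*x_n)\ \leq\ \varphi_n(y_n).
\]
Both outer terms converge to $b^*b$ by Lemma \ref{lem:E}, hence so does the middle one. Applying $\Psi$ gives $x^*x\in D$ and $E(x^*x)=\Psi(b^*b)$. The product formula follows by polarization.

Conversely, assume \eqref{eq:star} and consider the closed set
\[
L\coloneqq\{v\in A_\infty: v^*v\in\ker E\}=\{v\in A_\infty:\rho_n(v_n^*v_n)\to0\}.
\]
The inequalities $(v+w)^*(v+w)\leq2v^*v+2w^*w$ and $(cv)^*(cv)\leq\|c\|^2v^*v$, applied in each coordinate, show that $L$ is a left ideal of $A_\infty$. The Schwarz inequality gives $L\subset\ker E$. In particular $X+L=\{v\in D:v-E(v)\in L\}$ is closed.

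Let $x\in X$ and $h\coloneqq E(x^*x)-x^*x\in\ker E$. Passing to the limit in $\rho_n(x_n)^*\rho_n(x_n)\leq\rho_n(x_n^*x_n)$ shows that $h\geq0$. Thus $h^{1/2}\in L$, and so $h\in L$. By polarization, $xy\in X+L$ for all $x,y\in X$. Therefore $X+L$ is invariant under left multiplication by $X$, and so it contains $C\coloneqq\Cstar(X)\subset A_\infty$.

Now $J\coloneqq C\cap L=C\cap\ker E$ is a closed left ideal of $C$ by the first description, and self-adjoint by the second. Hence it is an ideal. The quotient map restricts to a c.p.c.\ map $X\to C/J$, and $E$ descends to a c.p.c.\ inverse $C/J\to X$.
\end{proof}

So under \eqref{eq:star} the space $X$ is a $\Cstar$-algebra with product $(x,y)\mapsto E(xy)=\lim_n\rho_n(x_ny_n)$. This is the \emph{$\Cstar$-limit} of \cite{Cou}, and every $\Psi$ as above is a $^*$-isomorphism onto it.

To compare \eqref{eq:star} with Definition \ref{def:enc}, we need uniformity in \eqref{eq:norm}.

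\begin{definition}
An infinite set $N\subset\N$ is \emph{tight} if there are numbers $\delta_n$, tending to $0$ along $N$, such that
\[
\|\rho_{m,n}(w)\|\leq\|\rho_n(w)\|+\delta_n\|w\|\qquad\text{for all $m>n$ in $N$ and $w\in A_n$.}
\]
\end{definition}

\begin{lemma}\label{lem:enc}
Let $N\subset\N$ be infinite. If the subsystem indexed by $N$ is $\Cstar$-encoding, then the original system satisfies \eqref{eq:star}. If $N$ is tight, the converse holds.
\end{lemma}

\begin{proof}
Let $x=\rho_k(z)$ with $k\in N$; every element of $\bigcup_n\rho_n(A_n)$ has this form. Take the standard lift and put $s_n\coloneqq\rho_n(x_n^*x_n)$. Then \eqref{eq:star} says that $(s_n)_n$ is always Cauchy. For $n\geq j\geq k$, put
\[
w_{n,j}\coloneqq\rho_{n,j}(x_j^*x_j)-x_n^*x_n\in A_n .
\]
This element is positive by the Schwarz inequality, has norm at most $\|z\|^2$, and satisfies $\rho_n(w_{n,j})=s_j-s_n$. In particular $(s_n)_n$ is decreasing. The norm appearing in Definition \ref{def:enc} is $\|\rho_{m,n}(w_{n,j})\|$.

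By \eqref{eq:norm} we have $\|s_j-s_n\|\leq\|\rho_{m,n}(w_{n,j})\|$ for $m>n$. So if the subsystem is $\Cstar$-encoding, then $(s_n)_{n\in N}$ is Cauchy, and by monotonicity so is the whole sequence. If $N$ is tight, then $\|\rho_{m,n}(w_{n,j})\|\leq\|s_j-s_n\|+\delta_n\|z\|^2$ for $m>n\geq j$ in $N$, which gives the converse.
\end{proof}

\section{Finite-dimensional systems and nuclearity}\label{sec:nuc}

Let $F$ be a finite-dimensional $\Cstar$-algebra, and let $\Tr$ be the sum of the usual traces on its matrix blocks. Each positive functional on $F$ has the form $\omega=\Tr(d^2\,\cdot\,)$ for a unique $d\geq0$. We associate to it the positive semidefinite form (the KMS form)
\[
\langle x,y\rangle_\omega\coloneqq\Tr(y^*dxd),\qquad \|x\|_\omega^2\coloneqq\langle x,x\rangle_\omega=\Tr\big(|d^{1/2}xd^{1/2}|^2\big).
\]
We write $d^{-1}$ for the inverse of $d$ on its support. If $0\leq g\leq d^2$, then $g$ is supported under $d$, so $h\coloneqq d^{-1}gd^{-1}$ satisfies $0\leq h\leq1$ and $dhd=g$.

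\begin{lemma}\label{lem:dom}
If $0\leq f\leq\omega$ are functionals on $F$, then $|f(x)|\leq\|\omega\|^{1/2}\|x\|_\omega$ for all $x\in F$.
\end{lemma}

\begin{proof}
Write $f=\Tr(g\,\cdot\,)$. Then $0\leq g\leq d^2$, so $g=dhd$ with $0\leq h\leq1$. Now $f(x)=\langle x,h\rangle_\omega$ and $\|h\|_\omega^2=\Tr(hg)\leq\Tr(g)\leq\|\omega\|$. Apply the Cauchy--Schwarz inequality.
\end{proof}

The next lemma says that one c.p.c.\ map approximately recovers all those elements whose seminorm is almost preserved by $\rho$.

\begin{lemma}\label{lem:petz}
Let $\rho\colon F\to G$ be a c.p.c.\ map between finite-dimensional $\Cstar$-algebras, $\omega$ a positive functional on $G$, and $\nu\coloneqq\omega\circ\rho$. There is a c.p.c.\ map $\sigma\colon G\to F$ such that
\[
\|x-\sigma(\rho(x))\|_\nu^2\ \leq\ \|x\|_\nu^2-\|\rho(x)\|_\omega^2\qquad(x\in F).
\]
\end{lemma}

\begin{proof}
Write $\nu=\Tr(d^2\,\cdot\,)$ and $\omega=\Tr(e^2\,\cdot\,)$ with $d,e\geq0$. Define $\rho^\dagger\colon G\to F$ by $\Tr(\rho^\dagger(y)x)=\Tr(y\rho(x))$. It is completely positive, because the positive cones are self-dual for the trace at every matrix level, and $\rho^\dagger(e^2)=d^2$. Hence
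\[
\sigma(y)\coloneqq d^{-1}\rho^\dagger(eye)d^{-1}
\]
is completely positive with $\sigma(1)\leq1$, so it is c.p.c. For $0\leq y\leq1$ we have $0\leq\rho^\dagger(eye)\leq d^2$, whence $d\sigma(y)d=\rho^\dagger(eye)$. By linearity this holds for all $y$, and so
\[
\langle\sigma(y),x\rangle_\nu=\Tr\big(x^*\rho^\dagger(eye)\big)=\langle y,\rho(x)\rangle_\omega .
\]
Thus $T\coloneqq\sigma\circ\rho$ satisfies $\langle Tx,x'\rangle_\nu=\langle\rho(x),\rho(x')\rangle_\omega$. Being symmetric for $\langle\cdot,\cdot\rangle_\nu$, it preserves the null space of this form, and it induces a positive operator on the quotient Hilbert space. The eigenvalues of that operator are eigenvalues of $T\colon F\to F$. They are at most $1$, because $T$ is contractive for the $\Cstar$-norm. So $0\leq T\leq1$ on the Hilbert space, and
\[
\|x-Tx\|_\nu^2=\langle(1-T)^2x,x\rangle_\nu\leq\langle(1-T)x,x\rangle_\nu=\|x\|_\nu^2-\|\rho(x)\|_\omega^2.\qedhere
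\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $S\subset\bigcup_k\rho_k(F_k)$. Let $\mathcal K$ be the set of all maps $\rho_n\circ\psi$, where $n\geq0$ and $\psi\colon F_\infty\to F_n$ is c.p.c. Since $\rho_n\circ\psi=\rho_m\circ(\rho_{m,n}\circ\psi)$ for $m\geq n$, the set $\mathcal K$ is convex. By the Hahn--Banach theorem, it therefore suffices to show that the tuple $(x)_{x\in S}$ lies in the \emph{weak} closure of $\{(P(x))_{x\in S}:P\in\mathcal K\}$. Bounded functionals on $F_\infty$ are linear combinations of positive ones, and finitely many positive functionals are dominated by their sum. So it is enough, given a positive functional $\omega$ on $F_\infty$, to find c.p.c.\ maps $\psi_n\colon F_\infty\to F_n$ with
\begin{equation}\label{eq:weak}
f\big(\rho_n(\psi_n(x))-x\big)\longrightarrow0\qquad\text{for all $x\in S$ and $0\leq f\leq\omega$.}
\end{equation}

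Put $\omega_n\coloneqq\omega\circ\rho_n$, so that $\omega_m\circ\rho_{m,n}=\omega_n$. For $m>n$, let $\sigma_{n,m}\colon F_m\to F_n$ be the map that Lemma \ref{lem:petz} provides for $\rho_{m,n}$ and $\omega_m$. Fix a free ultrafilter $\mathcal U$ on $\N$. As $F_n$ is finite-dimensional,
\[
\psi_n(v)\coloneqq\lim_{m\to\mathcal U}\sigma_{n,m}(v_m)
\]
defines a c.p.c.\ map $F_\infty\to F_n$.

Let $x=\rho_k(z)\in S$, take the standard lift, and put $t_n\coloneqq\|x_n\|_{\omega_n}^2$. Lemma \ref{lem:petz} gives
\[
\|x_n-\sigma_{n,m}(x_m)\|_{\omega_n}^2\leq t_n-t_m\qquad(m>n\geq k).
\]
So $(t_n)_n$ decreases to some $t\geq0$, and $\|x_n-\psi_n(x)\|_{\omega_n}^2\leq t_n-t$. If $0\leq f\leq\omega$, then $0\leq f\circ\rho_n\leq\omega_n$, and Lemma \ref{lem:dom} yields
\[
\big|f\big(\rho_n(\psi_n(x))-x\big)\big|=\big|(f\circ\rho_n)(\psi_n(x)-x_n)\big|\leq\|\omega\|^{1/2}(t_n-t)^{1/2}\longrightarrow0.
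\]
This is \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition \ref{prop:cstar} gives (i)$\Leftrightarrow$(iv), and Lemma \ref{lem:enc} gives (iii)$\Rightarrow$(iv).

For (iv)$\Rightarrow$(iii), note that by Dini's theorem the convergence in \eqref{eq:norm} is uniform on the unit ball of $F_n$. Choose $n_0<n_1<\cdots$ recursively so that $\|\rho_{m,n_j}(w)\|\leq\|\rho_{n_j}(w)\|+2^{-j}\|w\|$ for all $m\geq n_{j+1}$ and $w\in F_{n_j}$. The set $\{n_j\}_j$ is tight, so Lemma \ref{lem:enc} applies.

The implication (ii)$\Rightarrow$(i) is trivial. For (i)$\Rightarrow$(ii), let $\Psi\colon B\to X$ be a complete order isomorphism from a $\Cstar$-algebra. By Theorem \ref{thm:C}, the identity of $B$ is a point-norm limit of composites of c.p.c.\ maps
\[
B\xrightarrow{\ \psi\circ\Psi\ }F_n\xrightarrow{\ \Psi^{-1}\circ\rho_n\ }B.
\]
Hence $B$ is nuclear.
\end{proof}

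\section{Systems arising from c.p.c.\ approximations}\label{sec:cpap}

From here on we omit the sign for composition. A \emph{system of c.p.c.\ approximations} of $A$ consists of finite-dimensional $\Cstar$-algebras $F_n$ and c.p.c.\ maps $A\xrightarrow{\psi_n}F_n\xrightarrow{\varphi_n}A$ with $\varphi_n\psi_n\to\mathrm{id}_A$ pointwise in norm.

\begin{definition}[\cite{CW,Cou}]\label{def:sum}
Such a system is \emph{summable} if there is a decreasing summable sequence $(\varepsilon_m)_m$ such that $\|\varphi_m\psi_m\varphi_n-\varphi_n\|<\varepsilon_m$ whenever $m>n$.
\end{definition}

For any maps $\psi_n,\varphi_n$, the connecting maps $\rho_{n+1,n}\coloneqq\psi_{n+1}\varphi_n$ satisfy the telescoping identity
\begin{equation}\label{eq:tel}
\rho_{m,n}-\psi_m\varphi_n=\sum_{j=n+1}^{m-1}\psi_m(\varphi_j\psi_j\varphi_{j-1}-\varphi_{j-1})\rho_{j-1,n}\qquad(m>n).
\end{equation}
We identify the limit by the following variant of \cite[Lemma 3.4]{CW}.

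\begin{lemma}\label{lem:ident}
Let $(F_n,\rho_{n+1,n})_n$ be a c.p.c.\ system with limit $X$, and let $B$ be a $\Cstar$-algebra. Let $\Psi\colon B\to F_\infty$ and $\theta_n\colon F_n\to B$ be c.p.c.\ maps with $\|\rho_n-\Psi\theta_n\|\to0$, and suppose that $\theta_n(y_n)\to b$ whenever $(y_n)_n$ lifts $\Psi(b)$. Then $\Psi$ is a complete order isomorphism onto $X$.
\end{lemma}

\begin{proof}
The $\theta_n$ induce a c.p.c.\ map $F_\infty\to\ell^\infty(B)/c_0(B)$ whose composite with $\Psi$ is the inclusion of $B$ as constants. So $\Psi$ is a complete order isomorphism onto its range, which is closed. The range equals $X$, because $\rho_k(z)=\lim_n\Psi\theta_n(\rho_{n,k}(z))$ and $\Psi(b)=\lim_n\Psi\theta_n(y_n)=\lim_n\rho_n(y_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The convergence $\varphi_m\psi_m\to\mathrm{id}_A$ is uniform on compact sets, so a recursive choice gives a summable subsystem with $\varepsilon_m=2^{-m}$.

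Suppose now that the system is summable, and put $\delta_n\coloneqq\sum_{j>n}\varepsilon_j$. By \eqref{eq:tel} we have $\|\rho_{m,n}-\psi_m\varphi_n\|\leq\delta_n$ for $m>n$, and hence $\|\rho_n-\Psi\varphi_n\|\leq\delta_n$. By Lemma \ref{lem:ident}, $\Psi$ is a complete order isomorphism onto $X$, so \eqref{eq:star} holds by Proposition \ref{prop:cstar}. Moreover, as $\Psi$ is isometric,
\[
\|\rho_{m,n}(w)\|\leq\|\varphi_n(w)\|+\delta_n\|w\|\leq\|\rho_n(w)\|+2\delta_n\|w\|\qquad(m>n,\ w\in F_n).
\]
Thus $\N$ is tight, and the system is $\Cstar$-encoding by Lemma \ref{lem:enc}.
\end{proof}

Theorems \ref{thm:B} and \ref{thm:D}, together with Proposition \ref{prop:cstar}, give \cite[Theorem D]{Cou} for finite-dimensional building blocks, as intended there.

\begin{corollary}
A separable $\Cstar$-algebra is nuclear if and only if it is completely order isomorphic to the limit of a finite-dimensional $\Cstar$-encoding system, if and only if it is $^*$-isomorphic to the $\Cstar$-limit of such a system.
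\end{corollary}

\section{Quotients of nuclear $\Cstar$-algebras}\label{sec:quot}

Choi and Effros deduced from Connes' theorem that nuclearity passes to quotients \cite{CE77b}, and Brown has asked for a $\Cstar$-algebraic proof \cite[Section 3.2]{Bro}. The implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:B} contains the separable case, so the argument above supplies such a proof for the completely positive approximation property.

\begin{corollary}
If $A$ is separable and nuclear and $\pi\colon A\to B$ is a surjective $^*$-homomorphism, then $B$ is nuclear.
\end{corollary}

\begin{proof}
Let $(a_i)_i$ be dense in $A$, let $(u_n)_n$ be an approximate unit of positive contractions for $\ker\pi$, and put $c_n(a)\coloneqq(1-u_n)a(1-u_n)$. Choose c.p.c.\ maps $A\xrightarrow{\gamma_n}F_n\xrightarrow{\varphi_n}A$, with $F_n$ finite-dimensional, such that $\varphi_n\gamma_n$ moves each of $c_n(a_0),\dots,c_n(a_n)$ by less than $2^{-n}$. Put $\psi_n\coloneqq\gamma_nc_n$. Then $\pi\varphi_n\psi_n\to\pi$ pointwise on $A$, and $\psi_n\to0$ pointwise on $\ker\pi$. The latter implies that $\limsup_n\|\psi_n(a)\|\leq\|\pi(a)\|$ for $a\in A$.

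We pass to a subsequence for which $R_j\coloneqq\varphi_j\psi_j\varphi_{j-1}-\varphi_{j-1}$ satisfies $\|\psi_mR_j\|<2^{-j}$ for all $m>j\geq1$. To do so, given the $(j-1)$st term, choose the $j$th so late that $\|\pi R_j\|<2^{-j}$. Then $\|\psi_mR_j\|<2^{-j}$ for all large $m$, and we choose all later terms among these. Both steps use compactness of the unit ball of $F_{j-1}$.

Now $\Psi(\pi(a))\coloneqq[(\psi_n(a))_n]$ defines a c.p.c.\ map $B\to F_\infty$. With $\rho_{n+1,n}\coloneqq\psi_{n+1}\varphi_n$ and $\theta_n\coloneqq\pi\varphi_n$, the identity \eqref{eq:tel} gives $\|\rho_n-\Psi\theta_n\|\leq2^{-n}$. By Lemma \ref{lem:ident}, $\Psi$ is a complete order isomorphism onto the limit of $(F_n,\rho_{n+1,n})_n$. So $B$ is nuclear by Theorem \ref{thm:C}, exactly as in the proof of (i)$\Rightarrow$(ii).
\end{proof}

\end{document}
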